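\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\Lw}{\mathscr{L}^{1,\infty}}
\newcommand{\Lo}{\mathscr{L}^{1,\infty}_0}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\scal}[2]{\langle #1|#2\rangle}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{An Exact Form of Connes' Trace Theorem for Noncommutative Tori}
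\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a classical pseudodifferential operator of order $-n$ on a noncommutative torus of dimension $n\geq 2$. We prove that $P$ has a trace-class perturbation whose eigenvalues are exactly $\frac1n\Res(P)(j+1)^{-1}$, $j\geq0$. This implies Connes' trace theorem and gives it a converse: two such operators have the same noncommutative residue if and only if they have isospectral trace-class perturbations. The perturbation can be chosen smoothing unless the Brown measures of the principal symbol lie in a half-plane through the origin. We also characterize, by a single inequality, all the eigenvalue sequences of the operators that agree with $P$ modulo the closure of the finite-rank operators in the weak trace class.
\end{abstract}

\maketitle

\section{Introduction}
In Connes' quantized calculus, integration is performed by the positive normalized traces on the weak trace class $\Lw$. Connes' trace theorem~\cite{Co,KLPS} evaluates them on pseudodifferential operators of order $-n$ on a closed $n$-manifold, in terms of the noncommutative residue.

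This paper is concerned with the noncommutative tori $\T^n_\theta$, $n\geq2$. After work of Fathizadeh-Khalkhali~\cite{FK2,FK4} in dimensions $2$ and $4$, and the flat integration formula of McDonald-Sukochev-Zanin~\cite{MSZ}, Ponge~\cite[Theorem~8.1]{Po} proved that
\begin{equation}\label{eq:trace}
 \varphi(P)=\frac1n\Res(P)
\end{equation}
for every $P\in\Psi^{-n}(\T^n_\theta)$ and every positive normalized trace $\varphi$. The formula was then extended to $L_p$-coefficients by McDonald-Ponge~\cite{MP} and to $L\log L$-coefficients by Liu-Zhang~\cite{LZ}. Lee-Ponge~\cite{LP} strengthened its conclusion to spectral measurability, that is, to Weyl laws for $\Re P$, $\Im P$ and $|P|$. See~\cite{MXZ} for related results on operator-valued symbols.

Any trace on $\Lw$ depends only on the eigenvalues of its argument~\cite{Ka,KLPS}. Thus~\eqref{eq:trace} is a statement about the eigenvalues of $P$ itself. For non-selfadjoint $P$ these are not determined by the above Weyl laws. For instance, $U_1\Delta^{-n/2}$ is elliptic and has no non-zero eigenvalue. We determine what the symbol of $P$ implies about its eigenvalues, at the level of individual eigenvalues.

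Our trace theorem (Theorem~\ref{thm:exact}) states that, for \emph{every} $P\in\Psi^{-n}(\T^n_\theta)$, there is a trace-class operator $R$ such that
\begin{equation}\label{eq:exact}
 \lambda_j(P+R)=\frac1n\,\frac{\Res(P)}{j+1}\qquad\text{for all } j\geq0.
\end{equation}
No ellipticity, selfadjointness or condition on $\theta$ is required. Traces on $\Lw$ vanish on trace-class operators, so this gives~\eqref{eq:trace} for all normalized traces. It also shows that the residue is the only obstruction to making two such operators isospectral by trace-class perturbations. In particular, $\Res(P)=0$ if and only if $P$ is the sum of a quasi-nilpotent operator and a trace-class operator.

Property~\eqref{eq:exact} is strictly stronger than~\eqref{eq:trace}, even when the latter is known for all traces. A selfadjoint operator with eigenvalues $\pm t_j$, where $t_j=O(1/j)$ is decreasing, is annihilated by all traces. However, by a theorem of Krein~\cite[Chapter~IV]{GK}, it has no quasi-nilpotent trace-class perturbation unless $jt_j$ converges.

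More generally, we find all the possible spectra. Let $\rho_{-n}(\xi)$ be the principal symbol of $P$, and let $\beta_a$ denote the Brown measure of $a$. Set
\begin{equation}\label{eq:uP}
 \beta_P=\frac1n\int_{\bS^{n-1}}\beta_{\rho_{-n}(\xi)}\,d\xi,\qquad
 u_P(z)=\int_\C\Re\big[zw\log(-zw)\big]\,d\beta_P(w).
\end{equation}
The first moment of $\beta_P$ is $\frac1n\Res(P)$. Let $\Lo$ be the closure of the finite-rank operators in $\Lw$; the positive traces vanish on it. We prove (Theorem~\ref{thm:spectra}) that $(\lambda_j)$ is the eigenvalue sequence of an operator in $P+\Lo$ \emph{if and only if}
\begin{equation}\label{eq:H}
 \log\Big|\prod_{j\geq0}(1-z\lambda_j)e^{z\lambda_j}\Big|\leq u_P(z)+\Re\big[c(|z|)z\big]+o(|z|)\qquad\text{as } z\to\infty,
\end{equation}
for some slowly oscillating function $c$. Here \emph{slowly oscillating} means that $\sup_{t\leq s\leq 2t}|c(s)-c(t)|\to0$ as $t\to\infty$. The trace formula follows from~\eqref{eq:H} by taking first Fourier coefficients on large circles.

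If~\eqref{eq:H} holds with $c$ constant and with $-\varepsilon|z|$ in place of $o(|z|)$, then the sequence is realized by a \emph{smoothing} perturbation, hence by a classical operator with the same homogeneous symbols as $P$. This applies to~\eqref{eq:exact} unless $\beta_P$ is carried by a closed half-plane through the origin. Some such restriction is necessary (Remark~\ref{rmk:sharp}).

The proofs have two stages. A random perturbation first makes the Fredholm determinant large and separates its zeros. A rank-one perturbation then replaces this determinant by any smaller entire function. The second stage adapts the partial fraction method of Baranov-Yakubovich~\cite{BY} and Baranov~\cite{Ba} for selfadjoint and normal operators. The first builds on the random regularization of \'Sniady~\cite{Sn} and Hager-Sj\"ostrand~\cite{HS} (see also~\cite{BMS,GWZ}), and~\cite{HS} also contains upper bounds for determinants by phase space integrals. Those works deal with limit distributions. To reach~\eqref{eq:exact} we need bounds at every single eigenvalue, with a power-saving error, and with no regularity assumption on the Brown measures. For this we combine a block decomposition with Jensen's inequality for compressions, which is familiar from the approximation of Fuglede-Kadison determinants (see~\cite{LT}).

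Sections~\ref{sec:det} and~\ref{sec:tori} contain background on determinants and on noncommutative tori, and introduce $u_P$. In Section~\ref{sec:upper} we prove that~\eqref{eq:H} is necessary. Section~\ref{sec:tools} deals with rank-one and random perturbations. In Sections~\ref{sec:block} and~\ref{sec:smooth} we construct trace-class and smoothing perturbations with a prescribed determinant. The main theorems and their consequences, including the curved case, are in Section~\ref{sec:main}.

\section{Weak Trace Class and Regularized Determinants}\label{sec:det}
In this section, we fix notation and establish two perturbation estimates for determinants.

\subsection{Eigenvalues and determinants}
For a bounded operator $T$ set $\mu_j(T)=\inf\{\|T_{|E^\perp}\|;\ \dim E=j\}$, $j\geq0$. The ideals $\cL^p$, $\Lw$ and $\Lo$ are defined by the conditions $\sum\mu_j(T)^p<\infty$, $\mu_j(T)=O(1/j)$ and $\mu_j(T)=o(1/j)$, respectively. The eigenvalue sequence $(\lambda_j(T))_{j\geq 0}$ of a compact operator lists its non-zero eigenvalues, with algebraic multiplicity, by non-increasing modulus. It is completed by zeros if there are only finitely many.

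For a square-summable sequence $\lambda$ and for $T\in\cL^2$ we set
\[
 F_\lambda(z)=\prod_{j\geq0}(1-z\lambda_j)e^{z\lambda_j},\qquad F_T(z)={\det}_2(1-zT)=F_{\lambda(T)}(z).
\]
The determinant $\det_2$ is continuous on $\cL^2$ and multiplicative on block triangular operators. Moreover,
\begin{equation}\label{eq:pert}
 F_{T+K}(z)=F_T(z)\det\big(1-z(1-zT)^{-1}K\big)e^{z\Tr K},\qquad K\in\cL^1
\end{equation}
(see~\cite{GK,Si}). Throughout the paper $t=|z|$, and estimates as $t\to\infty$ are uniform in $\arg z$. As $|(1-\zeta)e^\zeta|\leq e^{|\zeta|^2/2}$, we have
\begin{equation}\label{eq:elem}
 \log|F_\lambda(z)|\leq\Re\Big[z\sum_{j<t}\lambda_j\Big]+\sum_{j<t}\log(1+t|\lambda_j|)+\frac{t^2}{2}\sum_{j\geq t}|\lambda_j|^2 .
\end{equation}

\subsection{Regularization}
For $0\leq\epsilon\leq\frac12$ and $y\geq-1$ define
\begin{equation}\label{eq:f}
 f_\epsilon(y)=\frac{\log(1+(1-\epsilon)y)}{2(1-\epsilon)}=\frac12\int_0^1\frac{y\,ds}{1+(1-\epsilon)sy}.
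\end{equation}
For $\epsilon>0$ we have
\begin{equation}\label{eq:fprop}
 \partial_\epsilon f_\epsilon(y)=\frac12\int_0^1\frac{sy^2\,ds}{(1+(1-\epsilon)sy)^2}\geq0,\qquad \big|f_\epsilon(y)-\tfrac12y\big|\leq\epsilon^{-1}y^2 .
\end{equation}
Given $X\in\cL^2$, set $Y=|1-X|^2-1$, so that $\Re X=\frac12(X^*X-Y)$. For $\epsilon>0$ the formula
\[
 \Phi_\epsilon(X)=\Tr\big[f_\epsilon(Y)+\Re X\big]
\]
defines a continuous function on $\cL^2$, as is seen from~\eqref{eq:f}. For $\epsilon=0$ and $1-X$ invertible it gives $\log|\det_2(1-X)|$; this is clear in finite dimension and extends by continuity. Thus, if $y_j$ are the eigenvalues of $Y$, then
\begin{equation}\label{eq:PhiF}
 \Phi_\epsilon(X)-\log|{\det}_2(1-X)|=\sum_j(f_\epsilon-f_0)(y_j)\geq0 .
\end{equation}

Let $B$ and $W$ be operators from a finite-dimensional Hilbert space to a Hilbert space. Then
\begin{equation}\label{eq:star}
 \tfrac12\log\det\big(|B+W|^2+\epsilon\big)\leq\tfrac12\log\det\big(|B|^2+\epsilon\big)+\sum_j\log\big(1+\epsilon^{-1/2}\mu_j(W)\big)\qquad(\epsilon>0).
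\end{equation}
Indeed, if $D=(|B|^2+\epsilon)^{1/2}$ and $D'=(|B+W|^2+\epsilon)^{1/2}$, then $\|D'u\|\leq\|Du\|+\|Wu\|$ for all $u$. Hence $\mu_j(D'D^{-1})\leq1+\epsilon^{-1/2}\mu_j(W)$.

\begin{lemma}\label{lem:Phi}
Let $0<\epsilon\leq\frac12$ and $X,W\in\cL^2$.
\begin{enumerate}
 \item[(i)] If $W\in\cL^1$, then $|\Phi_\epsilon(X+W)-\Phi_\epsilon(X)-\Re\Tr W|\leq2\sum_j\log(1+\epsilon^{-1/2}\mu_j(W))$.
 \item[(ii)] $|\Phi_\epsilon(X+W)-\Phi_\epsilon(X)|\leq3\epsilon^{-1/2}\|W\|_2\sup_{0\leq s\leq1}\big(\sum_j\min\{1,\mu_j(X+sW)^2\}\big)^{1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
By compression and continuity we may work in finite dimension. There we have
\[
 \Phi_\epsilon(X)=\Re\Tr X+\frac1{2(1-\epsilon)}\log\det\big(\epsilon+(1-\epsilon)|1-X|^2\big),
\]
so (i) follows from~\eqref{eq:star}. Set $X_s=X+sW$, $B=1-X_s$ and $J=(\epsilon+(1-\epsilon)B^*B)^{-1}$. Then $\frac{d}{ds}\Phi_\epsilon(X_s)=\Re\Tr(DW)$, where
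\[
 D=1-JB^*=\epsilon JX_s^*-(1-\epsilon)JB^*X_s .
\]
As $\|\epsilon J\|\leq1$ and $\|JB^*\|\leq\epsilon^{-1/2}$, we get $\mu_{2j}(D)\leq2\epsilon^{-1/2}\min\{1,\mu_j(X_s)\}$. The Cauchy-Schwarz inequality gives (ii).
\end{proof}

\section{Pseudodifferential Operators and Their Potentials}\label{sec:tori}
In this section, we recall what we need from the pseudodifferential calculus (see~\cite{HLP} for proofs), and we study the function $u_P$.

\subsection{Pseudodifferential operators}
The smooth noncommutative torus $\cA_\theta$ consists of the series $a=\sum_{k\in\Z^n}a_kU^k$ with rapidly decaying coefficients. Here $U^k=U_1^{k_1}\cdots U_n^{k_n}$, and the unitaries $U_j$ satisfy $U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l$. It carries the trace $\tau[a]=a_0$ and the derivations $\delta_j(U^k)=k_jU^k$. It acts by left multiplication on the Hilbert space $\cH_\theta$ with orthonormal basis $(U^k)$. We have $\scal{aU^k}{U^k}=\tau[a]$ for every $k$ and every $a$ in the von Neumann algebra generated by $\cA_\theta$. Set $\|a\|_{(N)}=\max_{|\alpha|\leq N}\|\delta^\alpha a\|$ and $\langle k\rangle=1+|k|$.

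An operator $P\in\Psi^{-m}(\T^n_\theta)$ is given by $PU^k=\rho(k)U^k$, where $\rho:\R^n\to\cA_\theta$ is a classical symbol of order $-m$. Its principal symbol $\rho_{-m}(\xi)$ is smooth and homogeneous of degree $-m$ on $\R^n\setminus0$. We have $\|\rho(\xi)\|_{(N)}\leq C_N\langle\xi\rangle^{-m}$, and $\|\rho(\xi)-\rho_{-m}(\xi)\|\leq C|\xi|^{-m-1}$ for $|\xi|\geq1$. Principal symbols are compatible with products and adjoints. The operator $P$ gains $m$ derivatives on the Sobolev scale, and $\Psi^{-n}(\T^n_\theta)\subset\Lw$. The smoothing operators are those with rapidly decaying matrix entries. Adding one to $P$ does not change its homogeneous symbols.

From now on we fix $P\in\Psi^{-n}(\T^n_\theta)$ with symbol $\rho$, and we set
\[
 r=\frac1n\Res(P)=\frac1n\int_{\bS^{n-1}}\tau[\rho_{-n}(\xi)]\,d\xi .
\]

\subsection{The potential}
By Brown's theorem~\cite{Br}, each $a\in\cA_\theta$ determines a unique probability measure $\beta_a$ on its spectrum such that
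\[
 \tau\big[\log|1-za|\big]=\int\log|1-zw|\,d\beta_a(w)\qquad\forall z\in\C,
\]
and we have $\int w\,d\beta_a(w)=\tau[a]$. The measure $\beta_P$ in~\eqref{eq:uP} is therefore finite and compactly supported, and $\int w\,d\beta_P(w)=r$.

Let $\Lambda(\zeta)=\Re[\zeta\log(-\zeta)]$, with the principal branch of the logarithm. This function extends continuously to $\C$, and
\begin{equation}\label{eq:Lambda}
 \int_0^\infty\Big(\log\Big|1-\frac\zeta s\Big|+\one_{s>1}\frac{\Re\zeta}{s}\Big)ds=\Lambda(\zeta)-\Re\zeta .
\end{equation}
In particular $\Lambda$ is subharmonic and not harmonic. The function $u_P(z)=\int\Lambda(zw)\,d\beta_P(w)$ is continuous, and
\begin{equation}\label{eq:scal}
 u_P(sz)=s\,u_P(z)+\Re(rz)\,s\log s,\qquad s>0 .
\end{equation}
We say that $P$ is \emph{non-sectorial} if the support of $\beta_P$ is not contained in a closed half-plane whose boundary passes through $0$. Examples are $(U_1+c)\Delta^{-n/2}$ with $|c|<1$.

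\begin{lemma}\label{lem:convex}
Let $\lambda_j=r/(j+1)$. There are $c\in\C$ and $\varepsilon\geq0$ such that
\[
 \log|F_\lambda(z)|\leq u_P(z)+\Re(cz)-\varepsilon t+O(\log t).
\]
If $P$ is non-sectorial, then we may take $\varepsilon>0$.
\end{lemma}
\begin{proof}
We have $F_\lambda(z)=e^{\gamma_0rz}/\Gamma(1-rz)$, where $\gamma_0$ is Euler's constant. Stirling's formula and the reflection formula give $\log|F_\lambda(z)|\leq\Lambda(rz)+\Re[(\gamma_0-1)rz]+O(\log t)$. It remains to bound $q(z)=u_P(z)-\Lambda(rz)$ from below. By~\eqref{eq:scal} this function is positively homogeneous of degree $1$.

Let $m$ be a probability measure on the unit circle with barycenter $0$. The function $h(w)=\int\Lambda(zw)\,dm(z)$ is subharmonic and positively homogeneous of degree $1$ on the plane, and hence is convex. It is not linear, since it is not harmonic. Choose a real-linear form $l\leq h$ with $l(r)=h(r)$. Then
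\[
 \int q\,dm=\int h\,d\beta_P-h(r)=\int(h-l)\,d\beta_P\geq0 .
\]
The set $\{h=l\}$ is a closed convex cone different from $\C$, so the inequality is strict if $P$ is non-sectorial.

Let $\varepsilon$ be the minimum of $\int q\,dm$ over the compact set of such measures $m$. This is the value at $0$ of the lower convex envelope, on the unit disc, of the restriction of $q$ to the circle. A supporting affine function at $0$ gives $q(z)\geq\varepsilon|z|+\Re(c'z)$ on the circle, and hence on $\C$.
\end{proof}

\section{Asymptotics of Regularized Determinants}\label{sec:upper}
In this section, we compute $\Phi_\epsilon(zP)$ for large $z$, and we deduce the inequality~\eqref{eq:H}.

Set $I_k=k+[0,1)^n$ and $y(z,\xi)=|1-z\rho_{-n}(\xi)|^2-1$. For $0\leq\epsilon\leq\frac12$ define
\begin{equation}\label{eq:v}
 v_\epsilon(z)=\sum_{k\in\Z^n}\Big(\int_{I_k}\tau\big[f_\epsilon(y(z,\xi))\big]d\xi+\Re\big(z\tau[\rho(k)]\big)\Big),\qquad v=v_0 .
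\end{equation}
The numbers $\tau[\rho(k)]-\int_{I_k}\one_{|\xi|>1}\tau[\rho_{-n}(\xi)]d\xi$ are $O(\langle k\rangle^{-n-1})$. If $b$ is their sum, then
\[
 v_\epsilon(z)=\Re(bz)+\int_{\R^n}\tau\big[f_\epsilon(y(z,\xi))+\one_{|\xi|>1}\Re(z\rho_{-n}(\xi))\big]d\xi .
\]
For $\epsilon>0$ this is continuous in $z$ by dominated convergence. For $\epsilon=0$, polar coordinates with $s=|\xi|^n$ and~\eqref{eq:Lambda} give
\begin{equation}\label{eq:vu}
 v(z)=u_P(z)+\Re[(b-r)z].
\end{equation}
Thus $v_\epsilon-v$ is continuous and positively homogeneous of degree $1$, and it decreases to $0$ as $\epsilon\downarrow0$. By Dini's theorem,
\begin{equation}\label{eq:dini}
 \lim_{\epsilon\to0}\ \sup_{z\neq0}\ |z|^{-1}|v_\epsilon(z)-v(z)|=0 .
\end{equation}

\begin{proposition}\label{prop:szego}
There is $\gamma\in(0,\frac12)$ such that $\Phi_\epsilon(zP)=v_\epsilon(z)+o(t)$ uniformly for $t^{-\gamma}\leq\epsilon\leq\frac12$.
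\end{proposition}
\begin{proof}
Let $Y=t^2P^*P-zP-\bar zP^*$. Computing the trace in the basis $(U^k)$ gives $\Phi_\epsilon(zP)-v_\epsilon(z)=\sum_ke_k$, where
\[
 e_k=\scal{f_\epsilon(Y)U^k}{U^k}-\int_{I_k}\tau\big[f_\epsilon(y(z,\xi))\big]d\xi .
\]
If $|k|^n\leq t^{1-2\gamma}$, we use the bound $|e_k|\leq C\log t$. If $|k|^n>t^{1+2\gamma}$, then $\|YU^k\|\leq Ct|k|^{-n}$, and~\eqref{eq:fprop} gives $|e_k|\leq C(t^{2+\gamma}|k|^{-2n}+t|k|^{-n-1})$. Both ranges contribute $o(t)$.

Suppose that $t^{1-2\gamma}<|k|^n\leq t^{1+2\gamma}$ and $\xi\in I_k$. Let $T\in\Psi^{-m}(\T^n_\theta)$, $m\in\{n,2n\}$, have symbol $q$. By considering separately $|l|\leq|k|/2$ and $|l|>|k|/2$ we see that
\[
 \|q(k+l)-q_{-m}(\xi)\|\leq C|k|^{-m-1}\langle l\rangle^{m+1}.
\]
For $a\in\cA_\theta$ we have $T(aU^k)=\sum_la_lq(k+l)U^lU^k$. Hence, with $N=3n+2$,
\[
 \|(T-q_{-m}(\xi))aU^k\|\leq C|k|^{-m-1}\|a\|_{(N)}.
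\]
Write $y=y(z,\xi)$. Applying this to $P$, $P^*$ and $P^*P$ gives $\|(Y-y)aU^k\|\leq Ct^{4\gamma}|k|^{-1}\|a\|_{(N)}$. By~\eqref{eq:f},
\[
 f_\epsilon(Y)-f_\epsilon(y)=\frac12\int_0^1\big(1+(1-\epsilon)sY\big)^{-1}(Y-y)\big(1+(1-\epsilon)sy\big)^{-1}ds .
\]
Both inverses have norm at most $t^\gamma$. The second lies in $\cA_\theta$. As $\|y\|_{(N)}\leq Ct^{4\gamma}$, Leibniz' rule bounds its $\|\cdot\|_{(N)}$-norm by $Ct^{(5N+1)\gamma}$. Since $\scal{f_\epsilon(y)U^k}{U^k}=\tau[f_\epsilon(y)]$, we obtain $|e_k|\leq Ct^{(5N+6)\gamma}|k|^{-1}$. The sum over this range is $O(t^{1+(5N+10)\gamma-1/n})$, which is $o(t)$ if $\gamma$ is small.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $R\in\Lo$ the eigenvalue sequence of $P+R$ satisfies~\eqref{eq:H}. If $R\in\cL^1$, then we may take $c$ constant.
\end{proposition}
\begin{proof}
Let $R_t$ be the sum of the first $[t]$ terms of a Schmidt expansion of $R$. Fix $\epsilon>0$. As $\mu_j(R)=o(1/j)$, we have
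\[
 \sum_{j<t}\log\big(1+\epsilon^{-1/2}t\mu_j(R)\big)=o(t),\qquad\|z(R-R_t)\|_2^2=o(t).
\]
Moreover, for $0\leq s\leq 1$ the $j$-th singular value of $z(P+R_t+s(R-R_t))$ is at most $Ct/(j+1)$. We apply Lemma~\ref{lem:Phi}(i) to $W=zR_t$, and then Lemma~\ref{lem:Phi}(ii) to $W=z(R-R_t)$. With~\eqref{eq:PhiF} and Proposition~\ref{prop:szego} this gives
\[
 \log|F_{P+R}(z)|\leq\Phi_\epsilon(z(P+R))=v_\epsilon(z)+\Re(z\Tr R_t)+o(t).
\]
Letting $\epsilon\to0$ and using~\eqref{eq:vu}--\eqref{eq:dini}, we get~\eqref{eq:H} with $c(t)=b-r+\Tr R_t$. This function is slowly oscillating. If $R\in\cL^1$ it converges, and we may replace it by its limit.
\end{proof}

\section{Rank-One and Random Perturbations}\label{sec:tools}
In this section, we prove three lemmas that are used in both constructions below. Integrals over subsets of $\C$ are taken with respect to area.

\begin{lemma}\label{lem:place}
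Let $A\in\cL^2$ have simple non-zero eigenvalues $1/z_j$, with Riesz projections $\Pi_j$. Let $F(z)=e^{cz}F_A(z)$, $c\in\C$, and let $G$ be an entire function with $G(0)=1$. Assume that
\begin{enumerate}
 \item[(i)] $\|\Pi_j\|\,|G(z_j)/F'(z_j)|=O(|z_j|^{-N})$ for every $N$;
 \item[(ii)] $\liminf_{t\to\infty}t^{-2}\int_{|z|\leq t}\log^+|G/F|<\infty$.
\end{enumerate}
Then there are $\phi\in\bigcap_N\operatorname{ran}A^N$ and $\psi\in\bigcap_N\operatorname{ran}(A^*)^N$ such that, for $K=\scal{\cdot}{\psi}\phi$, the function $F_{A+K}$ has the same zeros as $G$, with multiplicities.
\end{lemma}
\begin{proof}
Set $b_j=-G(z_j)/(z_jF'(z_j))$ and $S(z)=\sum b_j(1-z/z_j)^{-1}$. As $\sum|z_j|^{-2}<\infty$, condition (i) implies that $\sum|b_jz_j|<\infty$. Hence $H=G/F-S$ is entire and $\int_{|z|\leq t}|S|=O(t)$. By (ii) the area means of the subharmonic function $\log^+|H|$ over a sequence of discs $|z|\leq t_i$, $t_i\to\infty$, are bounded. Thus $H$ is bounded, and so it is constant. Evaluating at $0$ gives
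\[
 \frac{G(z)}{F(z)}=1+z\sum_j\frac{b_j/z_j}{1-z/z_j}.
\]
Write $\Pi_j=\scal{\cdot}{\psi_j}\phi_j$ with $\|\phi_j\|=\|\psi_j\|=\|\Pi_j\|^{1/2}$, and choose $\alpha_j$ with $\alpha_j^2=-b_j/z_j$. By (i) we have $\sum|\alpha_j|\|\phi_j\||z_j|^N<\infty$ for every $N$. Set $\phi=\sum\alpha_j\phi_j$ and $\psi=\sum\bar\alpha_j\psi_j$. Then $\phi=A^N\sum\alpha_jz_j^N\phi_j$, and likewise for $\psi$. As $\scal{\phi_j}{\psi_l}=\delta_{jl}$, we have $1-z\scal{(1-zA)^{-1}\phi}{\psi}=G(z)/F(z)$. By~\eqref{eq:pert}, $F_{A+K}(z)=e^{(\Tr K-c)z}G(z)$.
\end{proof}

\begin{lemma}\label{lem:disc}
If $f$ is holomorphic on the disc $|z-\zeta|<1$, with $|f|\leq M$ and $f(\zeta)=0$, then
\[
 \int_{|z-\zeta|<1}|f|^{-3/2}\geq\tfrac12M^{-1/2}|f'(\zeta)|^{-1}.
\]
\end{lemma}
\begin{proof}
The integral is infinite if $f'(\zeta)=0$. Otherwise set $d=|f'(\zeta)|/M\leq1$. By the Schwarz lemma $|f(z)-f'(\zeta)(z-\zeta)|\leq2M|z-\zeta|^2$, so $|f|\leq3Md^2$ for $|z-\zeta|<d$. The integral over this smaller disc is at least $\pi d^2(3Md^2)^{-3/2}$.
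\end{proof}

\begin{lemma}\label{lem:random}
Let $S$ be a random $N\times N$ matrix with independent entries, where $S_{kl}$ is uniformly distributed on a disc with center $B_{kl}$ and radius at least $\varrho>0$.
\begin{enumerate}
 \item[(i)] For $j\leq N$ we have $\E\prod_{i<j}\mu_i(S^{-1})^{3/2}\leq(4N^2\varrho^{-3/2})^j$. For $j=N$ this bounds $\E|\det S|^{-3/2}$.
 \item[(ii)] $\E\log|\det S|\geq\frac12\log\det\big(|B|^2+(\varrho/4N)^2\big)-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be uniform on the unit disc. Then $\E|x-a|^{-3/2}\leq4$ for all $a\in\C$.

(i) Almost surely all minors of $S$ are non-zero. By Jacobi's identity, after permuting rows and columns, a given $j\times j$ minor of $S^{-1}$ is $\pm\prod_{i=N-j+1}^ND_{i-1}/D_i$, where $D_i$ is the $i$-th leading principal minor of $S$. The ratio $D_i/D_{i-1}$ is the sum of $S_{ii}$ and a function of the other entries of the leading $i\times i$ block. Integrating successively in $S_{NN},S_{N-1,N-1},\ldots$, we see that the $\frac32$-moment of this minor is at most $(4\varrho^{-3/2})^j$. Finally, $\prod_{i<j}\mu_i(S^{-1})=\|\wedge^jS^{-1}\|$ is bounded by the $\ell_{3/2}$-norm of the $j\times j$ minors, and there are at most $N^{2j}$ of them.

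(ii) By Jensen's formula,
\begin{equation}\label{eq:jensen}
 \E\log|a+a'x|\geq\max\{\log|a|,\log|a'|-\tfrac12\}.
\end{equation}
The determinant of $S$ has degree at most one in each entry. Applying~\eqref{eq:jensen} one entry at a time gives $\E\log|\det S|\geq\log m$, where $m$ is the maximum of $(\varrho/2)^j|\det B'|$ over all $j$ and all $(N-j)\times(N-j)$ submatrices $B'$ of $B$. By the Cauchy-Binet formula, with $\epsilon=(\varrho/4N)^2$,
\[
 \det(|B|^2+\epsilon)=\sum_j\epsilon^j\sum_{B'}|\det B'|^2\leq m^2\sum_j(4N^2\epsilon\varrho^{-2})^j\leq\tfrac43m^2 .\qedhere
\]
\end{proof}

\section{Trace-Class Perturbations with Prescribed Determinant}\label{sec:block}
In this section, we prove the following converse to Proposition~\ref{prop:upper}. We set
\[
 \sigma=\frac1{5n+1},\qquad\kappa=\frac\sigma{12n},\qquad p_0=1-\frac\kappa2 .
\]

\begin{proposition}\label{prop:block}
Let $G$ be an entire function with $G(0)=1$ such that, for large $t$,
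\[
 \log|G(z)|\leq u_P(z)+\Re(cz)+\omega(t),
\]
where $c\in\C$, and $\omega\geq0$ is non-decreasing with $\omega(t)=o(t)$. Then there is $R\in\Lo$ such that $F_{P+R}$ has the same zeros as $G$, with multiplicities. If $\int_1^\infty\omega(t)t^{-1-p}dt<\infty$ for some $p\in[p_0,1]$, then we may take $R\in\cL^p$.
\end{proposition}

By~\eqref{eq:vu}, after multiplying $G$ by an exponential we may assume that $\log|G(z)|\leq v(z)+\omega(t)$.

\subsection{A block diagonal model}
For each $i\geq0$ we cut the lattice points of $[-2^{i+1},2^{i+1})^n\setminus[-2^i,2^i)^n$ into cubes $Q$ of side $\ell_Q=2^{[\sigma i]}$, and we set $s_Q=2^{ni}$. Together with the central cube $\{-1,0\}^n$, for which $\ell_Q=2$ and $s_Q=1$, these cubes partition $\Z^n$. Let $\Pi_Q$ be the projection onto the span of $(U^k)_{k\in Q}$. Set $L_Q=\ell_Q^n$ and $P_Q=\Pi_QP\Pi_Q$. If $d(k)$ is the distance from $k\in Q$ to $\Z^n\setminus Q$, then the symbol estimates give
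\begin{equation}\label{eq:off}
 \|(1-\Pi_Q)PU^k\|\leq C_Ns_Q^{-1}d(k)^{-N}\qquad\text{for every } N.
\end{equation}

We also introduce \emph{auxiliary blocks}. For each $i\geq0$ we add $\lceil\omega(2^{i+4})+30\cdot2^{(1-\kappa)i}\rceil$ new indices $Q$, with $L_Q=1$, $s_Q=2^i$ and $P_Q=0$. For blocks of both kinds we set
\[
 A_Q=P_Q+s_Q^{-1}L_Q^{-2}X_Q,\qquad A=\bigoplus_QA_Q,
\]
where $X_Q$ is an $L_Q\times L_Q$ matrix. All the entries of all the $X_Q$ are independent and uniform on the unit disc. We have
\begin{equation}\label{eq:blocks}
 \|A_Q\|\leq C_0s_Q^{-1},\qquad L_Q\leq Cs_Q^{1/11},\qquad\sum_{s_Q\leq t}L_Q=O(t).
\end{equation}

\begin{lemma}\label{lem:equiv}
The operator $A$ is unitarily equivalent to $P+R$, where $R$ lies in the ideals specified in Proposition~\ref{prop:block}.
\end{lemma}
\begin{proof}
Write $A=A'\oplus A''$, where $A'$ acts on $\cH_\theta$ and $A''$ collects the auxiliary blocks. By construction $A''$ lies in the required ideals. For $p=p_0$ we have $\|T\|_p^p\leq\sum\|TU^k\|^p$. Thus~\eqref{eq:off} and the bound $\|X_Q\|\leq L_Q$ give
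\[
 \|A'-P\|_p^p\leq C\sum_{\text{cubes }Q}s_Q^{-p}\big(L_Q\ell_Q^{-1}+L_Q^{1-p}\big)\leq C\sum_i2^{ni(1-p)-\sigma i}<\infty .
\]
Choose $k_i\in\Z^n$, $i\geq1$, with $|k_i|=2^i$, and let $E$ project onto the span of the $U^{k_i}$. Then $A'E$ and $EA'$ lie in $\cL^{p_0}$. Let $V$ be the isometry that maps $U^{k_i}$ to $U^{k_{2i}}$ and fixes the other $U^k$. As $V-1=E(V-1)E$, we have $VA'V^*-A'\in\cL^{p_0}$. It remains to place a copy of $A''$ on the infinite-dimensional space $\ker V^*$.
\end{proof}

\subsection{The mean determinant}
Set
\[
 D_Q(z)=\det(1-zA_Q),\qquad Z_Q(z)=\log|D_Q(z)|+\Re(z\Tr P_Q),\qquad\overline Z(z)=\sum_Q\E Z_Q(z).
\]
For $t\geq2$ and $s_Q\leq2C_0t$, Lemma~\ref{lem:random}(i) and~\eqref{eq:blocks} give
\begin{equation}\label{eq:near}
 |D_Q(z)|\leq t^{CL_Q},\qquad\E|D_Q(z)|^{-3/2}\leq t^{CL_Q}.
\end{equation}
For $s_Q>2C_0t$ we have $\|zA_Q\|\leq\frac12$. As $Z_Q(z)=\log|F_{A_Q}(z)|-s_Q^{-1}L_Q^{-2}\Re(z\Tr X_Q)$, we get
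\begin{equation}\label{eq:far}
 |Z_Q(z)|\leq CL_Qts_Q^{-1},\qquad|\E Z_Q(z)|\leq CL_Qt^2s_Q^{-2}.
\end{equation}

\begin{lemma}\label{lem:mean}
For large $t$ we have $\overline Z(z)\geq v(z)+\omega(t)+2t^{1-\kappa}$.
\end{lemma}
\begin{proof}
Let $Q$ be a non-central cube, and drop the subscript $Q$ from $\Pi$, $L$, $\ell$ and $s$. Let $\xi\in\tilde Q:=\bigcup_{k\in Q}I_k$. Set $a=1-z\rho_{-n}(\xi)$ and $\epsilon=(t/4sL^3)^2$. On the range of $\Pi$ we have $a\Pi=B+zW$, where
\[
 B=1-zP_Q,\qquad W=P_Q-\rho_{-n}(\xi)\Pi .
\]
For $k\in Q$ we have $\|\rho(k)-\rho_{-n}(\xi)\|\leq Cs^{-1}\ell\,2^{-i}\leq Cs^{-1}L^{-5}$, by the choice of $\sigma$. Together with~\eqref{eq:off} this shows that $\|WU^k\|\leq Cs^{-1}$ for all $k\in Q$, and that $\|WU^k\|\leq Cs^{-1}L^{-5}$ if $d(k)\geq\ell^{1/2}$. At most $CL\ell^{-1/2}$ points of $Q$ fail the last condition. Hence $\mu_j(W)\leq Cs^{-1}L^{-4}$ for $j\geq CL\ell^{-1/2}$, and so
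\[
 \sum_j\log\big(1+\epsilon^{-1/2}t\mu_j(W)\big)\leq CL\ell^{-1/3}.
\]
By Lemma~\ref{lem:random}(ii) and~\eqref{eq:star},
\[
 \E\log|D_Q(z)|\geq\tfrac12\log\det\big(\Pi(a^*a+\epsilon)\Pi\big)-CL\ell^{-1/3}.
\]
Jensen's inequality, applied in an orthonormal eigenbasis of $\Pi(a^*a+\epsilon)\Pi$, gives
\[
 \tfrac12\log\det\big(\Pi(a^*a+\epsilon)\Pi\big)\geq\tfrac12\Tr\big[\Pi\log(a^*a+\epsilon)\big]=\tfrac L2\tau\big[\log(a^*a+\epsilon)\big]\geq L\tau\big[\log|a|\big].
\]
We now average over $\xi\in\tilde Q$, which has volume $L$, and use $\Tr P_Q=\sum_{k\in Q}\tau[\rho(k)]$. This yields
\begin{equation}\label{eq:vQ}
 \E Z_Q(z)\geq v^Q(z)-CL_Q\ell_Q^{-1/3},
\end{equation}
where $v^Q$ is the sum of the terms with $k\in Q$ in the series~\eqref{eq:v} for $v$.

For the central cube, \eqref{eq:near} shows that~\eqref{eq:vQ} holds with error $C\log t$. Since $\sigma/3n=4\kappa$, the errors from all cubes with $s_Q\leq t^{1+2\kappa}$ add up to $O(t^{(1+2\kappa)(1-4\kappa)})=O(t^{1-2\kappa})$. For the other cubes we use~\eqref{eq:far} and the bound $|v^Q(z)|\leq CL_Q(t^2s_Q^{-2}+ts_Q^{-1-1/n})$. Again the total is $O(t^{1-2\kappa})$. Thus the cubes contribute at least $v(z)-Ct^{1-2\kappa}$ to $\overline Z(z)$.

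For an auxiliary block, \eqref{eq:jensen} gives $\E Z_Q(z)\geq0$, and $\E Z_Q(z)\geq1$ if $t\geq5s_Q$. Choosing $i$ with $5\cdot2^i\leq t<10\cdot2^i$, we see that these blocks contribute at least $\omega(t)+3t^{1-\kappa}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:block}}
The series $c_1=\sum_Qs_Q^{-1}L_Q^{-2}\Tr X_Q$ converges almost surely, since its terms are independent and centered, with summable variances. Set $F(z)=e^{-c_1z}F_A(z)$, so that $\log|F|=\sum Z_Q$. We show that almost surely $A$, $F$ and $G$ satisfy the assumptions of Lemma~\ref{lem:place}. With Lemma~\ref{lem:equiv} this proves the proposition.

\emph{Simplicity.} By Lemma~\ref{lem:random}(i), $|D_Q|^{-3/2}$ is almost surely locally integrable on $\C\setminus0$. Hence $D_Q$ has simple zeros. For fixed $z$ we have $D_Q(z)\neq0$ almost surely. By independence, distinct blocks almost surely have no common zero.

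\emph{Fluctuations.} Let $t\geq2$. By~\eqref{eq:near} the $L^4$-norm of $Z_Q(z)-\E Z_Q(z)$ is at most $CL_Q\log t$ for $s_Q\leq2C_0t$. With~\eqref{eq:far} and~\eqref{eq:blocks} we get $\sum_Q\|Z_Q(z)-\E Z_Q(z)\|_{L^4}^2\leq Ct^{1.1}$. By independence, for any set $\mathcal Q$ of blocks,
\begin{equation}\label{eq:fourth}
 \E\Big|\sum_{Q\in\mathcal Q}\big(Z_Q(z)-\E Z_Q(z)\big)\Big|^4\leq Ct^{2.2}.
\end{equation}

\emph{Condition (ii).} By Lemma~\ref{lem:mean}, for large $t$ we have $\log^+|G/F|\leq(\overline Z-\log|F|-t^{0.9})_+$. By~\eqref{eq:fourth} the expectation of the right-hand side is at most $Ct^{2.2-2.7}$. Fatou's lemma shows that (ii) holds almost surely.

\emph{Condition (i).} Let $\zeta$ be a zero of $D_Q$, and write $t=|\zeta|$. Then $t\geq s_Q/C_0$. We may disregard the finitely many zeros of $F$ in any fixed disc. Conditionally on $A_Q$, \eqref{eq:fourth} shows that the inequality
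\begin{equation}\label{eq:others}
 \sum_{Q'\neq Q}Z_{Q'}(\zeta)\geq\sum_{Q'\neq Q}(\E Z_{Q'})(\zeta)-t^{0.9}
\end{equation}
fails with probability at most $Ct^{-1.4}\leq Cs_Q^{-1.4}$. As $\sum L_Qs_Q^{-1.4}<\infty$, almost surely~\eqref{eq:others} holds at all but finitely many zeros of $F$.

Next, by~\eqref{eq:near} the sum
\[
 \sum_Q\int_{|z|\geq\max(2,\,s_Q/2C_0)}|D_Q(z)|^{-3/2}|z|^{-CL_Q-4}
\]
has finite expectation, so it is almost surely finite. Lemma~\ref{lem:disc} then gives $|D_Q'(\zeta)|\geq t^{-C'L_Q}$, where $C'$ does not depend on $Q$ or $\zeta$. If $\Pi_\zeta$ is the Riesz projection for the eigenvalue $1/\zeta$, then $-\zeta D_Q'(\zeta)\Pi_\zeta$ is the adjugate matrix of $1-\zeta A_Q$. Hence $\|\Pi_\zeta\|\leq t^{C''L_Q}$.

We have $(\E Z_Q)(\zeta)\leq\Re(\zeta\Tr P_Q)+CL_Q\log t$ and $L_Q\leq Ct^{1/11}$. Therefore~\eqref{eq:others} gives $\log|F'(\zeta)|\geq\overline Z(\zeta)-2t^{0.9}$ for large $t$. By Lemma~\ref{lem:mean},
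\[
 \|\Pi_\zeta\|\,|G(\zeta)/F'(\zeta)|\leq\exp\big(3t^{0.9}-2t^{1-\kappa}\big).
\]
As $\kappa<0.1$, this gives (i). \qed

\section{Smoothing Perturbations with Prescribed Determinant}\label{sec:smooth}
In this section, we show that a strict inequality in~\eqref{eq:H} allows us to stay within $\Psi^{-n}(\T^n_\theta)$.

\begin{proposition}\label{prop:smooth}
Let $G$ be an entire function with $G(0)=1$. Assume that there are $c\in\C$ and $\varepsilon>0$ such that $\log|G(z)|\leq u_P(z)+\Re(cz)-\varepsilon t$ for large $t$. Then there is a smoothing operator $R$ such that $F_{P+R}$ has the same zeros as $G$, with multiplicities.
\end{proposition}

\begin{lemma}\label{lem:two}
There is an integer-valued function $M(t)=o(t/\log t)$ with the following property. Let $A=P+R$ with $\mu_j(R)\leq(j+1)^{-2}$ for all $j$, and set $v_A(z)=v(z)+\Re(z\Tr R)$. If $B=1-zA$ is invertible, then, uniformly in $R$,
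\begin{align}
 \log|F_A(z)|&\leq v_A(z)+o(t)-\log\|B^{-1}\|,\label{eq:up}\\
 \log|F_A(z)|&\geq v_A(z)-o(t)-\sum_{j<M(t)}\log^+\mu_j(B^{-1}).\label{eq:low}
\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:Phi}(i), Proposition~\ref{prop:szego} and~\eqref{eq:dini},
\begin{equation}\label{eq:unif}
 \Phi_\epsilon(zA)=v_A(z)+o(t)\qquad\text{uniformly in $R$ and in $\epsilon\in[t^{-\gamma},t^{-\gamma/2}]$}.
\end{equation}
Now let $\epsilon=t^{-\gamma}$, and let $y_j$ be the eigenvalues of $|B|^2-1$. If $\|B^{-1}\|>1$, the lowest one satisfies $f_0(y_j)=-\log\|B^{-1}\|$ and $f_\epsilon(y_j)\geq\log\epsilon$. Keeping only this term in~\eqref{eq:PhiF} gives~\eqref{eq:up}. Otherwise $\|B^{-1}\|=1$, and~\eqref{eq:up} follows directly from~\eqref{eq:PhiF}.

Call $y_j$ \emph{small} if $1+y_j<\epsilon$. For small $y_j$ and large $t$ we have $(f_{\sqrt\epsilon}-f_\epsilon)(y_j)\geq\frac18\log(1/\epsilon)$. By~\eqref{eq:unif} we have $\Phi_{\sqrt\epsilon}(zA)-\Phi_\epsilon(zA)=o(t)$. Thus the number of small $y_j$ is bounded by some $M(t)=o(t/\log t)$. As $f_\epsilon(y_j)\leq0$ for them, their contribution to~\eqref{eq:PhiF} is at most $\sum_{j<M(t)}\log^+\mu_j(B^{-1})$.

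If $1+y\geq\epsilon$, then $1+(1-e-\epsilon)sy\leq2(1+(1-e)sy)$ for $0\leq e\leq\epsilon$ and $0\leq s\leq1$. By~\eqref{eq:fprop} this implies that $(f_\epsilon-f_0)(y)\leq4(f_{2\epsilon}-f_\epsilon)(y)$. Hence the other $y_j$ contribute at most $4(\Phi_{2\epsilon}(zA)-\Phi_\epsilon(zA))=o(t)$. This proves~\eqref{eq:low}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
Let $R$ have matrix entries $w_kw_lx_{kl}$ in the basis $(U^k)$, where the $x_{kl}$ are independent and uniform on the unit disc. Here $w_k=c_0\langle k\rangle^{-a(|k|)}$, where $a\geq3n$ is a non-decreasing unbounded function to be chosen below. Then $R$ is smoothing. If $c_0$ is small, we have $\mu_j(R)\leq(j+1)^{-2}$ for every choice of $a$ and $x_{kl}$. Set $A=P+R$ and $B=1-zA$.

Let $t\geq1$, and let $\Pi$ project onto the span of the $U^k$ with $|k|\leq K:=C_1t^{1/n}$. Its rank $N$ is $O(t)$. We choose $C_1$, independently of $a$, so that $A\Pi^\perp$ and $\Pi^\perp A$ have norm at most $1/(2t)$. Then $\Pi^\perp B\Pi^\perp$ has an inverse $J$ on the range of $\Pi^\perp$, with $\|J\|\leq2$; we extend $J$ by zero. Consider the Schur complement $S=\Pi(B-BJB)\Pi$. If it is invertible, then so is $B$, and
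\[
 B^{-1}=J+(\Pi-JB\Pi)S^{-1}(\Pi-\Pi BJ),\qquad\mu_j(B^{-1})\leq6\max\{1,\mu_j(S^{-1})\}.
\]
The matrix $S+z\Pi R\Pi$ does not depend on the $x_{kl}$ with $|k|,|l|\leq K$. Conditionally on the other variables, Lemma~\ref{lem:random} thus applies to $S$, with $\varrho=tc_0^2\langle K\rangle^{-2a(K)}\leq 1$. By~\eqref{eq:low},
\[
 \E\big(|F_A(z)|e^{-v_A(z)}\big)^{-3/2}\leq e^{o(t)}6^{3M(t)/2}\sum_{j\leq M(t)}(4N^2\varrho^{-3/2})^j .
\]
We choose $a$ to grow so slowly that $M(t)a(K)\log t=o(t)$. The right-hand side is then $e^{o(t)}$. By Fubini's theorem, for a fixed large $t_0$, almost surely
\begin{equation}\label{eq:negint}
 \int_{t_0\leq|z|\leq t}\big(|F_A|e^{-v_A}\big)^{-3/2}\leq e^{o(t)}.
\end{equation}
Moreover, if we keep $\Pi$ fixed, then $\det S(z)$ is holomorphic on the disc $|z|<t$, where it has the same zeros as $F_A$. By Lemma~\ref{lem:random}(i), $|\det S|^{-3/2}$ is almost surely locally integrable on the punctured disc. Hence the zeros $z_j$ of $F_A$ are almost surely simple. We fix such an $A$.

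By~\eqref{eq:scal}, $v_A$ varies by $o(t)$ on the unit disc around $z$. Thus~\eqref{eq:up}, \eqref{eq:negint} and Lemma~\ref{lem:disc} give
\[
 |F_A'(z_j)|\geq e^{v_A(z_j)-o(|z_j|)}.
\]
The entire function $F_A(z)(1-zA)^{-1}$ takes the value $-z_jF_A'(z_j)\Pi_j$ at $z_j$. Hence~\eqref{eq:up} gives $\|\Pi_j\|\leq e^{o(|z_j|)}$.

After multiplying $G$ by an exponential we have $\log|G|\leq v_A-\varepsilon t$. Condition (i) of Lemma~\ref{lem:place}, with $F=F_A$, follows at once. By~\eqref{eq:negint} the function $|G/F_A|^{3/2}$ is integrable near infinity, which gives (ii). The vectors $\phi$ and $\psi$ provided by that lemma lie in $\cA_\theta$, since $A^N$ and $(A^*)^N$ have order $-nN$. Thus $R+\scal{\cdot}{\psi}\phi$ is the required smoothing operator.
\end{proof}

\section{Connes' Trace Theorem in Exact Form}\label{sec:main}
In this section, we prove the main theorems and derive some consequences.

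\subsection{The possible spectra}
\begin{theorem}\label{thm:spectra}
Let $P\in\Psi^{-n}(\T^n_\theta)$, and let $\lambda$ be a square-summable sequence with non-increasing moduli.
\begin{enumerate}
 \item $\lambda$ is the eigenvalue sequence of $P+R$ for some $R\in\Lo$ if and only if it satisfies~\eqref{eq:H} for some slowly oscillating function $c$.
 \item Suppose that~\eqref{eq:H} holds with $c$ constant and with a non-decreasing remainder $\omega(|z|)\geq0$ such that $\int_1^\infty\omega(t)t^{-2}dt<\infty$. Then $R$ can be chosen trace-class.
 \item Suppose that~\eqref{eq:H} holds with $c$ constant and with remainder $-\varepsilon|z|$, $\varepsilon>0$. Then $R$ can be chosen smoothing.
\end{enumerate}
\end{theorem}
\begin{proof}
Parts (2) and (3) follow from Propositions~\ref{prop:block} and~\ref{prop:smooth} with $G=F_\lambda$. The necessity in (1) is Proposition~\ref{prop:upper}.

Conversely, assume~\eqref{eq:H}. Set $\lambda'_0=-c(1)$ and $\lambda_j'=2^{-i}(c(2^i)-c(2^{i+1}))$ for $2^i\leq j<2^{i+1}$. Then $\lambda_j'=o(1/j)$ and $\sum_{j<t}\lambda_j'=-c(t)+o(1)$. By~\eqref{eq:elem}, the function $G=F_\lambda F_{\lambda'}$ satisfies $\log|G|\leq u_P+o(t)$. Proposition~\ref{prop:block} then provides $T'\in P+\Lo$ whose non-zero eigenvalues are the non-zero terms of $\lambda$ and $\lambda'$ taken together.

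It remains to remove $\lambda'$. By Schur's lemma~\cite[Chapter~I]{GK}, the closed span of the root vectors of $T'$ for non-zero eigenvalues has an orthonormal basis $(e_j)$ in which $T'$ is upper triangular, with diagonal entries $\lambda_j(T')$. The operator induced on the quotient is quasi-nilpotent. Subtract from $T'$ the sum of the operators $\lambda_j(T')\scal{\cdot}{e_j}e_j$ over the indices that come from $\lambda'$. This sum lies in $\Lo$. By multiplicativity of $\det_2$, the resulting operator has determinant $F_\lambda$.
\end{proof}

The inequality~\eqref{eq:H} contains the trace formula, with the bounded remainder that is familiar from~\cite{KLPS}.

\begin{proposition}\label{prop:sum}
If $\lambda$ has non-increasing moduli and satisfies~\eqref{eq:H}, then
\[
 \sum_{j<N}\lambda_j=\frac1n\Res(P)\log N+c(N)+O(1).
\]
\end{proposition}
\begin{proof}
The zeroth and first Fourier coefficients of $\phi\mapsto\log|F_\lambda(te^{i\phi})|$ are
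\[
 \sum_j\log^+(t|\lambda_j|)\qquad\text{and}\qquad\frac t2\sum_{t|\lambda_j|>1}\Big(\lambda_j-\frac1{t^2\bar\lambda_j}\Big).
\]
By~\eqref{eq:scal}, those of the right-hand side of~\eqref{eq:H} are $O(t)$ and $\frac t2(r\log t+c(t))+O(t)$. Comparing the zeroth coefficients gives $\lambda_j=O(1/j)$. The difference of the two sides of~\eqref{eq:H} is non-negative with mean $O(t)$, so its first Fourier coefficient is $O(t)$. Hence $\sum_{t|\lambda_j|>1}\lambda_j=r\log t+c(t)+O(1)$. As $\lambda_j=O(1/j)$, this sum differs from $\sum_{j<t}\lambda_j$ by $O(1)$.
\end{proof}

\subsection{The trace theorem}
\begin{theorem}\label{thm:exact}
For every $P\in\Psi^{-n}(\T^n_\theta)$ there is $R\in\cL^{p_0}\subset\cL^1$ such that
\[
 \lambda_j(P+R)=\frac1n\,\frac{\Res(P)}{j+1}\qquad\text{for all } j\geq0.
\]
Here $p_0<1$ depends only on $n$. If $P$ is non-sectorial, then $R$ can be chosen smoothing.
\end{theorem}
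\begin{proof}
Let $\lambda_j=r/(j+1)$. By Lemma~\ref{lem:convex}, Proposition~\ref{prop:block} applies to $G=F_\lambda$ with $\omega(t)=C\log(2+t)$ and $p=p_0$. If $P$ is non-sectorial, then Proposition~\ref{prop:smooth} applies as well.
\end{proof}

\begin{corollary}
Two operators in $\Psi^{-n}(\T^n_\theta)$ have the same noncommutative residue if and only if they have trace-class perturbations with the same eigenvalue sequence. In particular, $\Res(P)=0$ if and only if $P$ is the sum of a quasi-nilpotent operator and a trace-class operator.
\end{corollary}
\begin{proof}
One direction is Theorem~\ref{thm:exact}. The other follows from Propositions~\ref{prop:upper} and~\ref{prop:sum}.
\end{proof}

Now let $g$ be a Riemannian metric on $\T^n_\theta$, with Laplace-Beltrami operator $\Delta_g$, Riemannian density $\nu(g)$ and spectral density $\tilde\nu(g)$, as in~\cite[\S\S9--10]{Po}. For $a\in\cA_\theta$ set $a^\circ=\nu(g)^{-1/2}a\nu(g)^{1/2}$. It is shown there that $a^\circ\Delta_g^{-n/2}$ lies in $\Psi^{-n}(\T^n_\theta)$ and has residue $|\bS^{n-1}|\tau[a\tilde\nu(g)]$. Theorem~\ref{thm:exact} thus gives an exact form of the curved integration formula.

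\begin{corollary}
For every $a\in\cA_\theta$, the operator $a^\circ\Delta_g^{-n/2}$ has a trace-class perturbation whose eigenvalues are $\frac1n|\bS^{n-1}|\,\tau[a\tilde\nu(g)]\,(j+1)^{-1}$, $j\geq0$.
\end{corollary}

\subsection{Sharpness}
The bounded remainder in Proposition~\ref{prop:sum} cannot be refined to a constant term, even for classical operators.

\begin{corollary}
If $P$ is non-sectorial, then there is a smoothing operator $R$ such that the sequence $\sum_{j<N}\lambda_j(P+R)-\frac1n\Res(P)\log N$ does not converge.
\end{corollary}
\begin{proof}
Let $\lambda_j'=(j+1)^{-1+i}$. Then $\sum_{j<N}\lambda_j'=-iN^i+\mathrm{const}+o(1)$, so $\log|F_{\lambda'}(z)|\leq Ct$ by~\eqref{eq:elem}. For small $\eta>0$, Lemma~\ref{lem:convex} shows that Theorem~\ref{thm:spectra}(3) applies to the union of the sequences $r/(j+1)$ and $\eta\lambda_j'$. This union has $(|r|+\eta)t+O(1)$ terms of modulus greater than $1/t$. Their sum is $r\log t-i\eta(\eta t)^i+\mathrm{const}+o(1)$.
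\end{proof}

\begin{remark}\label{rmk:sharp}
In Theorem~\ref{thm:exact} the operator $R$ cannot always be smoothing, nor even in $\cL^p$ with $p<q:=n/(n+1)$. Take $P=\Delta^{-(n+1)/2}$, which has zero residue, and suppose that $P+R$ is quasi-nilpotent with $R\in\cL^p$. Then
\[
 \det(1-zP)\det\big(1-z(1-zP)^{-1}R\big)=1.
\]
On a ray $\arg z=\phi\in(0,\pi)$ the second factor is bounded by $e^{Ct^p}$. The logarithm of the modulus of the first is $(C'\cos q(\pi-\phi)+o(1))t^q$ with $C'>0$ (see~\cite[Chapter~I]{Le}). As $q>\frac12$, the cosine is negative for small $\phi$. This is a contradiction.
\end{remark}

\begin{remark}
We do not know the best exponent in Theorem~\ref{thm:exact}, which lies between $n/(n+1)$ and $p_0$. In addition, Theorem~\ref{thm:spectra} is an exact characterization only for perturbations in $\Lo$. For trace-class and smoothing perturbations, the necessary condition of Proposition~\ref{prop:upper} and the sufficient conditions of Theorem~\ref{thm:spectra} have different remainders.
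\end{remark}

\end{document}
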